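\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,geometry}
\usepackage[bookmarks=false,pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
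\newcommand{\lift}{\rightsquigarrow}
\newcommand{\cond}[2]{\medskip\noindent\textbf{Condition #1} (#2)\textbf{.}}

\begin{document}
\title[The Resolvent Condition without Compactness Assumptions]{Metastability with Infinitely Many Wells: The Resolvent Condition without Compactness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Markov processes with finitely many wells, metastability is equivalent to a single condition on the resolvent. Kim and Lee recently extended this equivalence to countably many wells, at the price of two compactness conditions and a boundary regularity assumption. We determine what the resolvent condition means in the absence of all three. A one-sided bound at one value of the resolvent parameter is equivalent to convergence in measure of the projected process, and also to metastability in the usual Skorokhod sense on every sufficiently slowly growing family of wells. The wells may be indexed by any locally compact Polish space. The limit may be any conservative Feller process or any honest standard Markov chain, even one with instantaneous states.

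When all the wells are kept, the first compactness condition and the boundary assumption are redundant, and the second compactness condition reduces to a condition on one jump. This last condition cannot be dropped, whatever the infinite limiting chain. As an application, we prove metastability of the inclusion process on infinite graphs under a much weaker condition on its diffusivity, which is polylogarithmic on $\mathbb{Z}^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec1}

A metastable Markov process spends almost all of its time in a family of wells, and its motion among them is asymptotically Markovian. The family is infinite in many natural models. The deep traps of a disordered medium give a countable family, and the limit is then a $K$-process \cite{FM08,JLT}. A condensate in a large box gives a continuum of wells \cite{AGL,KLa}. This article characterizes metastability through the resolvent for all such families of wells.

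\subsection{Review on metastability}

\subsubsection{Model reduction}
Let $X_N$ be a sequence of Markov processes, observed on the time scale of their transitions, with wells $\cE_N^j$, $j\in S$. Following Beltr\'an and Landim \cite{BL10}, one removes the time spent outside the wells and records the index of the current well. The result is the \emph{order process} $Y_N$. Metastability then consists of two statements. Condition $\fC$ says that $Y_N$ converges in the Skorokhod topology to a Markov process $\y$. Condition $\fD$ says that the removed time is negligible. Mixing inside the wells is a separate question, which we do not address.

\subsubsection{Resolvent approach}
Condition $\fR$ asks that the resolvent of $X_N$, applied to a function which is constant on each well, converge on each well to the corresponding resolvent of $\y$. For finite $S$, Landim, Marcondes and Seo \cite{LMS25} proved that
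\begin{equation}\label{eq:LMS}
\fR\quad\Longleftrightarrow\quad\fC+\fD,
\end{equation}
and Marcondes and Vaienti \cite{MV} extended this to jump processes on uncountable spaces. For countable $S$ and a Feller limit, Kim and Lee \cite[Theorem 1.3]{KL} proved that
\begin{equation}\label{eq:KL}
\fR+\mathfrak{K1}+\mathfrak{K2}\quad\Longleftrightarrow\quad\fC+\fD,
\end{equation}
provided that $X_N$ enters a well instantly from each of its boundary points. Here $\mathfrak{K1}$ bounds the time spent far away, and $\mathfrak{K2}$ is compact containment of $Y_N$. To our knowledge, \eqref{eq:KL} is the most general equivalence available. Resolvent conditions have also been used for a continuum limit in a specific model \cite{KLa}.

\subsection{Novelty of the article}

\subsubsection{Main result: the resolvent condition alone}
One would like \eqref{eq:LMS} to hold for infinite $S$ with no further hypothesis. Read literally, this is false for every infinite limiting chain (Proposition \ref{p:sharp}), because the process may pay very short visits to wells whose index tends to infinity with $N$. Our main result, Theorem \ref{t:main}, shows that nothing else can go wrong:
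\[
\fR\quad\Longleftrightarrow\quad\fC+\fD\ \text{ for the wells indexed by slowly growing compact sets }K_N\uparrow S.
\]
The theorem needs no compactness condition and no boundary assumption, and $S$ need not be countable. For countable $S$, the limiting chain need not be Feller, and it need not be known in advance (Theorem \ref{t:intr}). If all the wells are kept, \eqref{eq:KL} improves to
\[
\fR+\fJ\quad\Longleftrightarrow\quad\fC+\fD,
\]
where $\fJ$ says that the \emph{first} jump out of a given well does not go to infinity (Theorem \ref{t:all} and Corollary \ref{c:KL}).

\subsubsection{Method and related work}
The proofs in \cite{LMS25,KL} establish tightness and then identify the limit by a martingale problem. We identify the limit first, in the topology of convergence in measure, where Kac's moment formula \cite{FP} suffices. We then couple $X_N$ with $\y$ and show that every visit of $X_N$ to a fixed compact family of wells, however short, is matched by $\y$ in the correct order (Proposition \ref{p:shadow}). This step uses stopping times in the spirit of Aldous \cite{Ald}.

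Kurtz \cite{Kur} related Meyer--Zheng convergence of general processes to Skorokhod convergence after random time changes. Here the time change is prescribed: it is the trace on a deterministic family of wells. Traces on slowly growing sets of deep traps, and convergence in measure, were used for trap models in \cite{JLT}. Landim \cite{Lan} introduced a topology designed for short excursions to infinity. Our contribution is the general equivalence with the resolvent condition.

\subsection{Resolvent theory}\label{sec1.3}

For $N\ge1$, let $X_N$ be a c\`adl\`ag strong Markov process on a Polish space $\Omega_N$, with Borel transition function and the usual augmented filtration. Its law and expectation from $x$ are $\QQ_x^N$ and $\E_x^N$. Its resolvent is
\[
U_\lambda^NG(x):=\E_x^N\int_0^\infty e^{-\lambda t}G(X_N(t))\dd t .
\]
In the Feller case, $U_\lambda^NG$ solves $(\lambda-\mathscr{L}_N)F=G$, where $\mathscr L_N$ is the generator.

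Let $S$ be a locally compact Polish space. The wells are described by a set $\cE_N\subset\Omega_N$ and a map $\Phi_N:\cE_N\to S$ such that
\[
\cE_N(K):=\Phi_N^{-1}(K)\quad\text{is closed in $\Omega_N$ for every compact }K\subset S.
\]
It follows that $\Phi_N$ is Borel, and continuous on each $\cE_N(K)$. A countable $S$ is given the discrete topology unless stated otherwise. The requirement then says only that each well $\cE_N^j:=\Phi_N^{-1}(j)$ is closed. We add an isolated point $\fd$ to $S$, set $\Phi_N:=\fd$ off $\cE_N$, and define the \emph{projected process}
\[
Z_N(t):=\Phi_N(X_N(t))\in S_\fd:=S\cup\{\fd\}.
\]
Functions on $S$ are extended by $0$ at $\fd$. We write $x_N\to y$ if $x_N\in\cE_N$ is defined for infinitely many $N$ and $\Phi_N(x_N)\to y\in S$. Limits are then taken along those $N$.

To allow limits that pass through infinity, we let the paths of $\y$ live in a possibly larger space. Let $(S^\star,d)$ be a complete separable metric space with $d\le1$, which contains $S$ with continuous inclusion. The reader may take $S^\star=S$ at first. We place $\fd$ at distance one from all other points, and give $\mathbb{D}:=D([0,\infty);S^\star\cup\{\fd\})$ the Skorokhod topology. Let $\bQ_y$, $y\in S$, be laws on $D([0,\infty);S^\star)$. The following assumption is in force throughout.

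\begin{assumption}\label{a:lim}
Under $\bQ_y$ we have $\y(0)=y$ and $\y(t)\in S$ almost surely for each $t$, and these laws form a time-homogeneous Markov family on $S$. The map $y\mapsto\bQ_y$ is weakly continuous, and the resolvent $U_\lambda$ of $\y$ maps $C_b(S)$ into itself.
\end{assumption}

With $S^\star=S$, this covers all conservative Feller processes \cite[Theorem 4.2.5]{EK86} and all non-explosive Markov chains. With a suitable $S^\star$, it covers every transition function $p_t$ on a countable set which is \emph{honest} ($p_t1=1$) and \emph{standard} ($p_t(j,j)\to1$ as $t\to0$); see Appendix \ref{appB}.

Given Borel sets $\cA_N\subset\cE_N$, put
\[
T_N(t):=\int_0^t\one\{X_N(r)\in\cA_N\}\dd r,\qquad S_N(s):=\sup\{t\ge0:T_N(t)\le s\}.
\]
The \emph{order process} on $\cA_N$ is $Y_N(s):=Z_N(S_N(s))$, with $Y_N(s):=\fd$ if $S_N(s)=\infty$. We denote its range on $[0,T]$ by $Y_N[0,T]$. The first two conditions refer to the choice of $(\cA_N)$.

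\cond{$\fD$}{Negligibility} Whenever $x_N\to y$ and $T>0$,
\[
\E^N_{x_N}\int_0^T\one\{X_N(t)\notin\cA_N\}\dd t\longrightarrow0 .
\]

\cond{$\fC$}{Convergence} Whenever $x_N\to y$, the law of $Y_N$ under $\QQ^N_{x_N}$ converges to $\bQ_y$ weakly on $\mathbb D$.\footnote{The paths of $Y_N$ need not be c\`adl\`ag, for example at the time when the trace dies. In general the condition means that $Y_N$ agrees on each bounded interval, with probability tending to one, with c\`adl\`ag processes that converge to $\bQ_y$. For c\`adl\`ag $Y_N$ this is the usual notion.}

\medskip
For Borel functions $G_N$ on $\Omega_N$ and $g\in C_b(S)$, we write $G_N\lift g$ if
\[
\sup_N\|G_N\|_\infty<\infty\qquad\text{and}\qquad\sup_{\cE_N(K)}|G_N-g\circ\Phi_N|\to0\quad\text{for every compact }K.
\]
For uniformly bounded $G_N$, this is equivalent to $G_N(x_N)\to g(y)$ whenever $x_N\to y$.

\cond{$\fR$}{Resolvent} For every $\lambda>0$, $G_N\lift g$ implies $U_\lambda^NG_N\lift U_\lambda g$.

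\cond{$\fR_0$}{Resolvent, one-sided} There is one $\lambda>0$ such that, for all nonnegative $g\in C_c(S)$ and all $x_N\to y$,
\[
\liminf_{N\to\infty}U_\lambda^N(g\circ\Phi_N)(x_N)\ge U_\lambda g(y).
\]

\cond{$\fP$}{Convergence in measure} Whenever $x_N\to y$, the law of $Z_N$ under $\QQ_{x_N}^N$ converges to that of $\y$ under $\bQ_y$ in $L^0$. Here $L^0$ is the space of measurable paths in $S_\fd$, modulo null sets, with convergence in measure for $e^{-t}\dd t$.

\medskip
An \emph{exhaustion} is a sequence of compact sets $K_N\subset S$ such that each compact subset of $S$ lies in $K_N$ for all large $N$.

\begin{thm}\label{t:main}
Conditions $\fR_0$, $\fR$ and $\fP$ are equivalent to one another and to the following statement.
\begin{itemize}
\item[$(*)$] There is an exhaustion $(K_N^*)$ such that $\fC$ and $\fD$ hold on $\cA_N=\cE_N(K_N)$ for every exhaustion $(K_N)$ with $K_N\subset K_N^*$.
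\end{itemize}
If $S^\star=S$, they are also equivalent to the existence of some Borel sets $\cA_N\subset\cE_N$ on which $\fC$ and $\fD$ hold.
\end{thm}

For compact $S$, an exhaustion is eventually equal to $S$, so that \eqref{eq:LMS} holds as it stands. In general, the following conditions decide whether the far wells can be kept. They also refer to the choice of $(\cA_N)$.

\cond{$\mathfrak{K2}$}{Compact containment} For all $y\in S$ and $T,\gamma>0$, there is a compact $K\subset S$ such that $\limsup_N\QQ^N_{x_N}[Y_N[0,T]\not\subset K]<\gamma$ whenever $x_N\to y$.

\cond{$\fJ$}{First jump; $S$ countable} For each $j\in S$, with $H^j:=\inf\{s\ge0:Y_N(s)\ne j\}$,
\[
\inf_{K\subset S\text{ finite}}\ \limsup_{N\to\infty}\ \sup_{x\in\cE_N^j}\QQ_x^N\big[Y_N(H^j\wedge1)\notin K\big]=0 .
\]

\begin{thm}\label{t:all}
Let $S^\star=S$, and suppose that $\fD$ holds on $(\cA_N)$. For $\cA_N=\cE_N$, this is a consequence of $\fR_0$.
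\begin{enumerate}
\item Condition $\fC$ holds if and only if $\fR_0$ and $\mathfrak{K2}$ hold.
\item If $S$ is countable and $Y_N$ has right-continuous paths, then $\fC$ holds if and only if $\fR_0$ and $\fJ$ hold.
\end{enumerate}
\end{thm}

We now specialize to the setting of \cite{KL}. There $\Omega_N$ is locally compact, $S$ is countable, and $X_N$ and $\y$ are Feller. Each $\cE_N^j$ is the compact closure of a nonempty open set $\cO_N^j$. The order process is formed on $\cA_N=\bigcup_j\cO_N^j$ and is taken to be c\`adl\`ag. Open cores $\widehat\cO_N^j\Subset\cO_N^j$ are fixed, where $A\Subset B$ means $\overline A\subset B$. A \emph{buffer} is a family of Borel sets with $\widehat\cO_N^j\Subset\cF_N^j\Subset\cO_N^j$. Conditions $\fC$ and $\mathfrak{K2}$ of \cite{KL} are the ones above, and the others are as follows.
\begin{itemize}
\item $\fD_{\rm KL}$: condition $\fD$ holds on $\bigcup_j\cF_N^j$ for every buffer.
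\item $\fR_{\rm KL}$: we have $U_\lambda^NG_N\lift U_\lambda g$ for every buffer, all $\lambda>0$ and $g\in C_0(S)$, and all uniformly bounded $G_N\in C_0(\Omega_N)$ that equal $g(j)$ on $\cF_N^j$ for each $j$.
\item $\mathfrak{K1}$: for all $j\in S$ and $T,\gamma>0$, there are compact sets $\mathcal K_N$, which altogether meet $\cO_N^i$ for only finitely many $i$, such that
\[
\limsup_N\sup_{x\in\cE_N^j}\E_x^N\int_0^T\one\{X_N(t)\notin\mathcal K_N\}\dd t<\gamma .
\]
\end{itemize}

\begin{cor}\label{c:KL}
In this setting, with no assumption on the boundaries of the wells, $\fR_{\rm KL}$ implies both $\fD_{\rm KL}$ and $\mathfrak{K1}$. Moreover, $\fR_{\rm KL}$ and $\fJ$ hold if and only if $\fC$ and $\fD_{\rm KL}$ hold.
\end{cor}

\begin{rem}
Suppose that, from each well, the next well visited belongs to a finite set independent of $N$. Then $\fJ$ follows from $\fD$, which excludes an early death of the trace, and \eqref{eq:LMS} holds as it stands. This applies to one-dimensional diffusions, whose paths cannot skip a well. Hence the compactness estimate for the Langevin dynamics in \cite[Proposition 4.2]{KL} is not needed to obtain $\fC$ and $\fD$.
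\end{rem}

The remaining restrictions in Theorems \ref{t:main} and \ref{t:all} are needed.

\begin{prop}\label{p:sharp}
\leavevmode
\begin{enumerate}
\item Let $\y$ be any non-explosive Markov chain on a countably infinite set. There are Markov chains $X_N$, with singleton wells and $\cE_N=\Omega_N$, for which $\fR$ holds but $\fC$ fails on $\cE_N$. They are Feller if $\y$ is Feller, and reversible if $\y$ is reversible.
\item Theorem \ref{t:main} is false without local compactness. There is an example with $S=S^\star$ Polish in which Assumption \ref{a:lim}, $\fR$ and $\fP$ hold, but $\fC$ and $\fD$ do not both hold on any sequence $(\cA_N)$.
\end{enumerate}
\end{prop}

Finally, for countable $S$ the limit can be read off from a single matrix.

\begin{thm}\label{t:intr}
Let $S$ be countable, with each well nonempty for large $N$, and fix $\lambda>0$. Condition $\fR$ holds for some honest standard transition function on $S$ if and only if there is a matrix $u$ such that
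\begin{enumerate}
\item $\sup_{x\in\cE_N^j}|U_\lambda^N\one_{\cE_N^k}(x)-u(j,k)|\to0$ for all $j,k\in S$;
\item $\lambda\sum_ku(j,k)=1$ for all $j\in S$;
\item the only bounded solution of $ug=0$ is $g=0$.
\end{enumerate}
In that case $u=U_\lambda$, and all the statements of Theorem \ref{t:main} hold with $S^\star$ as in Appendix \ref{appB}.
\end{thm}

\subsection{Application I: Inclusion process on infinite graphs}

Let $\mathscr V$ be the vertex set of a connected graph of bounded degree. Let $c_{xy}=c_{yx}\ge0$ be bounded, and positive exactly on the edges. Let $\alpha_x>0$ be bounded. The inclusion process $\eta(t)$ moves $N$ particles on $\mathscr V$, with generator
\[
\mathscr L_NF(\eta)=\sum_{x,y}c_{xy}\,\eta_x\big(\alpha_y+\epsilon_N^{-1}\eta_y\big)\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big].
\]
The wells are $\cE_N^x=\{\xi_N^x\}$, where $\xi_N^x:=N\delta_x$. Let $\y$ be the random walk on $\mathscr V$ with jump rates $c_{xy}\alpha_y$. Let $B_N$ be the ball of radius $2\log N/\log\log N$ around a fixed vertex.

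\begin{thm}\label{t:inc}
If $\epsilon_N|B_N|\log N\to0$, then $\fC$ and $\fD$ hold on $\cE_N$ with limit $\y$.
\end{thm}

The same conclusion was obtained in \cite[Theorem 1.9]{KL} under the condition $\epsilon_NN\log N\to0$. Since $|B_N|=N^{o(1)}$, it is now enough that $\epsilon_N\le N^{-a}$ for some $a>0$. On $\mathbb Z^d$, it is enough that $\epsilon_N(\log N)^{d+1}\to0$. On a finite graph we recover the condition $\epsilon_N\log N\to0$ of \cite{BDG}. We do not know the optimal condition on infinite graphs.

\subsection{Application II: A limit which is not Feller}

The convergence in this example is known \cite{FM08}. We include it because it lies outside the scope of \eqref{eq:KL}. Let $W_j>0$ be summable. On $\{1,\dots,N\}$, let $X_N$ wait at $j$ for an exponential time of mean $W_j$ and then jump to a uniformly chosen site. Take the sites as wells. With $a_j:=W_j/(1+W_j)$, conditioning on the first jump gives
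\[
U_1^N\one_{\{k\}}(j)=a_j\one\{j=k\}+(1-a_j)\frac{a_k}{\sum_{l\le N}a_l}.
\]
The limiting matrix $u$ has row sums one. If $ug=0$, then $g(j)$ is a constant multiple of $(1-a_j)/a_j$, so $g$ is zero or unbounded. Theorem \ref{t:intr} therefore applies, and the limit is the $K$-process. Conditions $\fJ$ and $\mathfrak{K2}$ both fail on $\cE_N$, since the first jump is uniform.

\section{Proofs of Theorems \ref{t:main}, \ref{t:all} and \ref{t:intr}}\label{sec2}

Fix compact sets $L_1\subset L_2\subset\cdots$ whose interiors cover $S$. The function $S_N$ is nondecreasing and right-continuous. If $S_N(s)<\infty$, then $X_N$ visits $\cA_N$ at times decreasing to $S_N(s)$, so that $X_N(S_N(s))\in\overline{\cA}_N$. Moreover,
\begin{equation}\label{eq:clock}
\delta:=\int_0^{T+1}\one\{X_N(t)\notin\cA_N\}\dd t<1\quad\Longrightarrow\quad s\le S_N(s)\le s+\delta\ \text{ for all }s\le T,
\end{equation}
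because $t-\delta\le T_N(t)\le t$ on $[0,T+1]$.

\subsection{From resolvent to metastability}

\begin{lem}\label{l:R}
Condition $\fR_0$ implies $\fR$. Condition $\fR$ implies $\fD$ on $\cE_N(K_N)$ for every exhaustion, and hence on $\cE_N$.
\end{lem}

\begin{proof}
Let $\lambda$ be as in $\fR_0$, and let $G_N\lift g$ and $x_N\to y$. Since $\lambda U_\lambda^N1=1$ and $\lambda U_\lambda1=1$, we may assume that $G_N$ and $g$ take values in $[0,1]$. For $\chi\in C_c(S)$ with $0\le\chi\le1$, we have $G_N\ge(\chi g)\circ\Phi_N-o(1)$ uniformly on $\Omega_N$. Therefore
\[
\liminf_NU_\lambda^NG_N(x_N)\ge U_\lambda(\chi g)(y).
\]
Letting $\chi\uparrow1$ gives the lower bound $U_\lambda g(y)$. The same argument for $1-G_N$ gives the matching upper bound. Thus $U_\lambda^NG_N\lift U_\lambda g$.

By iteration, $(U_\lambda^N)^nG_N\lift U_\lambda^ng$ for all $n$. For $0<\mu<2\lambda$, the resolvent identity gives
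\begin{equation}\label{eq:neumann}
U_\mu^N=\sum_{n\ge0}(\lambda-\mu)^n(U_\lambda^N)^{n+1},
\end{equation}
with convergence in operator norm, uniformly in $N$. The same expansion holds for $U_\mu$. So the conclusion extends from $\lambda$ to all of $(0,2\lambda)$. Repeating the argument extends it to $(0,\infty)$.

For an exhaustion $(K_N)$, the indicator $G_N$ of $\Omega_N\setminus\cE_N(K_N)$ satisfies $G_N\lift0$. The expectation in $\fD$ is at most $e^TU_1^NG_N(x_N)$, which tends to zero.
\end{proof}

\begin{lem}\label{l:P}
Condition $\fR$ implies $\fP$, and $\fP$ implies $\fR_0$.
\end{lem}

\begin{proof}
The second assertion holds because $w\mapsto\int_0^\infty e^{-t}g(w(t))\dd t$ is bounded and continuous on $L^0$ for $g\in C_c(S)$.

For the first, choose a compatible metric $d_S\le1$ on $S_\fd$. Then $L^0$ is metrized by $\varrho(v,w):=\int_0^\infty e^{-t}d_S(v(t),w(t))\dd t$. Take a dense sequence $(z_k)$ in $S_\fd$, put $g_k:=d_S(z_k,\cdot)$, and define
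\[
\Theta_{n,k}(w):=\int_0^\infty e^{-nt}g_k(w(t))\dd t,\qquad n,k\ge1 .
\]
We claim that the continuous map $\Theta:L^0\to[0,1]^{\mathbb N\times\mathbb N}$ is a homeomorphism onto its image. Suppose that $\Theta(w_i)\to\Theta(w)$. The functions $e^{-nt}$ span a dense subspace of $L^1(0,\infty)$. Hence $\int_Ae^{-t}g_k(w_i(t))\dd t\to\int_Ae^{-t}g_k(w(t))\dd t$ for every Borel set $A$. Given $\varepsilon>0$, partition $[0,\infty)$ into Borel sets $A_k$ with $g_k(w(t))<\varepsilon$ on $A_k$. The triangle inequality and dominated convergence give
\[
\limsup_i\varrho(w_i,w)\le\lim_i\sum_k\int_{A_k}e^{-t}\big[g_k(w_i(t))+g_k(w(t))\big]\dd t\le2\varepsilon,
\]
which proves the claim.

It is therefore enough to show that $\Theta(Z_N)$ converges in law to $\Theta(\y)$. The coordinates are bounded, so convergence of mixed moments suffices. Write $G_i:=g_{k_i}\circ\Phi_N$. The expectation of $\prod_{i\le p}\Theta_{n_i,k_i}(Z_N)$ is a sum over the $p!$ orderings of the times. By the Markov property, the ordering $t_1<\dots<t_p$ contributes
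\[
U^N_{n_1+\dots+n_p}\Big(G_1\,U^N_{n_2+\dots+n_p}\big(G_2\cdots U^N_{n_p}G_p\big)\Big)(x_N).
\]
The relation $\lift$ is preserved by products, and by resolvents thanks to $\fR$. So each such term converges to the corresponding term for $\y$.
\end{proof}

Convergence in measure ignores short visits. The next proposition controls all of them, as long as they are visits to a fixed compact set.

\begin{prop}\label{p:shadow}
Assume $\fP$. Let $K\subset S$ be compact, $T>0$ and $\varepsilon\in(0,1)$. For all large $N$ and all $x\in\cE_N(K)$, there is a coupling of $X_N$, with law $\QQ_x^N$, and $\y$, with law $\bQ_{\Phi_N(x)}$, having the following property. Outside an event of probability at most $3\varepsilon$, there is a nondecreasing right-continuous $\pi:[0,T]\to[0,\infty)$ such that
\[
|\pi(t)-t|\le\varepsilon\quad\text{and}\quad d\big(Z_N(t),\y(\pi(t))\big)\le3\varepsilon\qquad\text{for every $t\le T$ with }Z_N(t)\in K .
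\]
\end{prop}

\begin{proof}
\emph{Step 1: the coupling.} Regard $Z_N$ and $\y$ as random elements of the Polish space of measurable paths in $S^\star\cup\{\fd\}$, with the metric $\varrho^\star(v,w):=\int_0^\infty e^{-t}d(v(t),w(t))\dd t$. Both $L^0$ and $\mathbb D$ map continuously into this space. By $\fP$, the continuity of $y\mapsto\bQ_y$ and the compactness of $K$, the Prokhorov distance between the two laws tends to zero uniformly in $x\in\cE_N(K)$. Strassen's theorem \cite[Theorem 3.1.2]{EK86} then gives numbers $r_N\to0$ and, for each $x\in\cE_N(K)$, a coupling with
\begin{equation}\label{eq:strassen}
\mathbb P\big[\varrho^\star(Z_N,\y)>r_N\big]\le r_N .
\end{equation}
Sampling the full paths from their conditional laws turns it into a coupling of $X_N$ and $\y$.

Define
\[
a_N(h):=\sup_{x\in\cE_N(K)}\E_x^N\Big[\frac1h\int_0^hd(Z_N(t),Z_N(0))\dd t\Big],
\]
and let $a(h)$ be the same quantity for $\y$, with the supremum over starting points in $K$. By \eqref{eq:strassen}, $\limsup_Na_N(h)\le a(h)$. The family $\{\bQ_y:y\in K\}$ is compact, hence tight, and the paths in a compact subset of $\mathbb D$ are uniformly right-continuous at $0$. Thus $a(h)\to0$ as $h\to0$, and
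\begin{equation}\label{eq:aN}
\lim_{h\to0}\limsup_{N\to\infty}a_N(h)=0 .
\end{equation}

\emph{Step 2: a skeleton of the visits to $K$.} Set $\tau_0:=0$ and
\[
\tau_{i+1}:=\inf\big\{t>\tau_i:\ Z_N(t)\in K,\ \max\{d(Z_N(t),Z_N(\tau_i)),\,t-\tau_i\}\ge\varepsilon\big\},
\]
with $\tau_{i+1}:=\infty$ if $\tau_i=\infty$. These are stopping times. The path $X_N$ is right-continuous, $\cE_N(K)$ is closed, and $\Phi_N$ is continuous on it. Hence a finite infimum is attained and exceeds $\tau_i$. In particular, $X_N(\tau_i)\in\cE_N(K)$ whenever $\tau_i<\infty$. By construction,
\begin{equation}\label{eq:net}
t\in[\tau_i,\tau_{i+1}),\ Z_N(t)\in K\quad\Longrightarrow\quad t-\tau_i<\varepsilon,\quad d(Z_N(t),Z_N(\tau_i))<\varepsilon .
\end{equation}

Let $h<\varepsilon$. On $\{\tau_1\le h\}$ we have $d(Z_N(\tau_1),Z_N(0))\ge\varepsilon$. On this event, the triangle inequality gives
\[
\varepsilon h\le\int_0^{2h}d(Z_N(t),Z_N(0))\dd t+\int_{\tau_1}^{\tau_1+h}d(Z_N(t),Z_N(\tau_1))\dd t .
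\]
Taking expectations and using the strong Markov property at $\tau_1$, we obtain
\begin{equation}\label{eq:bN}
\sup_{x\in\cE_N(K)}\QQ_x^N[\tau_1\le h]\le b_N(h):=\frac{2a_N(2h)+a_N(h)}{\varepsilon}.
\end{equation}

\emph{Step 3: matching the skeleton.} By \eqref{eq:aN}, there is $h_0<\varepsilon$ with $\limsup_Nb_N(h_0)<1/2$. For large $N$, we then have $\E_x^N[e^{-\tau_1}]\le\vartheta:=(1+e^{-h_0})/2<1$ on $\cE_N(K)$. The strong Markov property gives $\QQ_x^N[\tau_M\le T]\le e^T\vartheta^M$. Fix $M$ with $e^T\vartheta^M\le\varepsilon$, and then fix $h<\varepsilon$ such that
\[
M\limsup_N\big[b_N(h)+a_N(h)/\varepsilon\big]<\varepsilon .
\]
For large $N$, uniformly in $x$, each of the following fails with probability at most $\varepsilon$:
\begin{itemize}
\item[(a)] $\tau_M>T$;
\item[(b)] for every $i<M$ with $\tau_i<\infty$,
\[
\tau_{i+1}>\tau_i+h\qquad\text{and}\qquad\int_{\tau_i}^{\tau_i+h}d(Z_N(t),Z_N(\tau_i))\dd t\le\varepsilon h;
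\]
\item[(c)] $\int_0^{T+1}d(Z_N(t),\y(t))\dd t\le\varepsilon h$.
\end{itemize}
For (b), use \eqref{eq:bN}, Markov's inequality and the strong Markov property at $\tau_i$. For (c), use \eqref{eq:strassen}. Statements (a) and (b) concern $X_N$ alone, so their probabilities do not depend on the coupling.

Suppose that all three hold, and let $\tau_i\le T$. The average of $d(\y(t),Z_N(\tau_i))$ over $[\tau_i,\tau_i+h]$ is at most $2\varepsilon$. So there is $\pi_i$ in this interval with $d(\y(\pi_i),Z_N(\tau_i))\le2\varepsilon$. By (b), the times $\pi_i$ increase with $i$. Define $\pi:=\pi_i$ on $[\tau_i,\tau_{i+1})\cap[0,T]$. By (a), these intervals cover $[0,T]$, and \eqref{eq:net} gives both inequalities.
\end{proof}

\begin{lem}\label{l:trace}
Assume $\fP$. There is an exhaustion $(K_N^*)$ such that the following hold for every $(\cA_N)$ satisfying $\fD$ and every $x_N\to y$.
\begin{enumerate}
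\item One can couple $X_N$, started at $x_N$, with a process $\y_N$ of law $\bQ_{\Phi_N(x_N)}$ as follows. For all $T,\delta>0$, with probability tending to one, there is a nondecreasing right-continuous $\sigma:[0,T]\to[0,\infty)$ such that
\[
|\sigma(s)-s|\le\delta\quad\text{and}\quad d\big(Y_N(s),\y_N(\sigma(s))\big)\le\delta\qquad\text{for every $s\le T$ with }Y_N(s)\in K_N^* .
\]
\item If in addition
\begin{equation}\label{eq:stay}
\QQ^N_{x_N}\big[Y_N[0,T]\subset K_N^*\big]\to1\qquad\text{for every }T>0,
\end{equation}
then $Y_N$ converges to $\bQ_y$ in the sense of $\fC$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $N_1<N_2<\cdots$ such that Proposition \ref{p:shadow}, with $K=L_m$, $T=m$ and $\varepsilon=1/(3m)$, holds for $N\ge N_m$. Put $K_N^*:=L_m$ for $N_m\le N<N_{m+1}$, and use the corresponding coupling. (For $N<N_1$, put $K_N^*:=L_1$.) Part (1) follows with $\sigma:=\pi\circ S_N$, by $\fD$ and \eqref{eq:clock}.

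For (2), choose $T_N'\to\infty$ so slowly that \eqref{eq:stay} still holds with $T=T_N'$. On the event in \eqref{eq:stay}, the path $X_N\circ S_N$ is c\`adl\`ag on $[0,T_N']$ and stays in the closed set $\cE_N(K_N^*)$. So $Y_N$ is c\`adl\`ag on that interval. Let $\widetilde Y_N:=Y_N(\cdot\wedge T_N')$ on this event, and $\widetilde Y_N\equiv\fd$ otherwise. The laws of $\y_N$ converge to $\bQ_y$, and so they are tight. By part (1) and Lemma \ref{l:det}, the Skorokhod distance between $\widetilde Y_N$ and $\y_N$ tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, first part]
Lemmas \ref{l:R} and \ref{l:P} show that $\fR_0$, $\fR$ and $\fP$ are equivalent. Assume them, take $(K_N^*)$ from Lemma \ref{l:trace}, and let $K_N\subset K_N^*$ be an exhaustion. By Lemma \ref{l:R}, $\fD$ holds on $\cA_N=\cE_N(K_N)$. This set is closed, so $Y_N(s)\in K_N$ whenever $S_N(s)<\infty$. Now \eqref{eq:clock} gives \eqref{eq:stay}, and $\fC$ follows. This proves $(*)$.
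\end{proof}

\subsection{From metastability to resolvent}

\begin{proof}[Proof of Theorem \ref{t:main}, second part]
Let $x_N\to y$, and define probability measures by
\[
\nu_N(B):=U_1^N(\one_B\circ\Phi_N)(x_N),\qquad\nu(B):=U_1\one_B(y).
\]
Suppose that $\fC$ and $\fD$ hold on some $(\cA_N)$, and let $g\in C_b(S^\star\cup\{\fd\})$. With $\delta<1$ as in \eqref{eq:clock}, a change of variables gives
\[
\int_0^Te^{-s}g(Y_N(s))\dd s=\int_0^{S_N(T)}e^{-T_N(t)}g(Z_N(t))\one\{X_N(t)\in\cA_N\}\dd t .
\]
The right-hand side differs from $\int_0^Te^{-t}g(Z_N(t))\dd t$ by at most $3\delta\|g\|_\infty$. The left-hand side is a bounded continuous functional on $\mathbb D$, evaluated at $Y_N$. Letting $N\to\infty$ and then $T\to\infty$, we find that
\begin{equation}\label{eq:nu}
\nu_N(g)\to\nu(g)\qquad\text{for all }g\in C_b(S^\star\cup\{\fd\}).
\end{equation}
If $S^\star=S$, this contains $\fR_0$ with $\lambda=1$.

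For general $S^\star$, assume $(*)$. We claim that $\lim_m\liminf_N\nu_N(L_m)=1$. Otherwise, there are $\gamma>0$ and $N_1<N_2<\cdots$ with $\nu_{N_m}(L_m)<1-\gamma$. The sets $K_N:=K_N^*\cap L_m$, for $N_{m-1}<N\le N_m$, form an exhaustion. Condition $\fD$ on $\cE_N(K_N)$ gives $\nu_N(K_N)\to1$, which is a contradiction.

Now let $g\in C_c(S)$. The two topologies agree on the compact set $L_m$. By Tietze's theorem, $g|_{L_m}$ extends to a continuous function on $S^\star\cup\{\fd\}$ bounded by $\|g\|_\infty$. Apply \eqref{eq:nu} to this extension and let $m\to\infty$. The claim yields $\nu_N(g)\to\nu(g)$, so $\fR_0$ holds.
\end{proof}

\subsection{Proofs of Theorem \ref{t:all} and Corollary \ref{c:KL}}

\begin{proof}[Proof of Theorem \ref{t:all}]
The statement about $\cA_N=\cE_N$ is part of Lemma \ref{l:R}.

(1) Assume $\fC$. Then $\fR_0$ holds by Theorem \ref{t:main}. Choose $m$ with $\bQ_y[\y[0,T+1]\subset L_m]>1-\gamma$, and let $K$ be a compact neighbourhood of $L_m$. The set $\{w:w[0,T+1]\subset L_m\}$ lies in the interior of $\{w:w[0,T]\subset K\}$. So the portmanteau theorem gives $\mathfrak{K2}$. Conversely, $\mathfrak{K2}$ implies \eqref{eq:stay}, and Lemma \ref{l:trace} gives $\fC$.

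(2) Condition $\mathfrak{K2}$ with $T=1$ implies $\fJ$. It remains to deduce \eqref{eq:stay} from $\fR_0$ and $\fJ$. We use the discrete metric on $S$. Let $x_N\in\cE_N^j$, and define $\rho_0:=0$, $\kappa_0:=j$, and
\[
\rho_{i+1}:=\inf\{s\ge\rho_i:Y_N(s)\ne\kappa_i\}\wedge(\rho_i+1),\qquad\kappa_{i+1}:=Y_N(\rho_{i+1}).
\]
The trace $X_N\circ S_N$ is a strong Markov process, being a time change by a continuous additive functional. For $i\ge1$, it lies in $\cE_N^{\kappa_i}$ at time $\rho_i$ if $\kappa_i\in S$. Hence $\fJ$ and induction on $i$ give
\[
\inf_{K\subset S\text{ finite}}\limsup_N\QQ^N_{x_N}[\kappa_i\notin K]=0\qquad\text{for every }i .
\]
For fixed $i$, it follows that $Y_N[0,\rho_i]\subset K_N^*$ with probability tending to one.

Apply Lemma \ref{l:trace}(1) with $\delta=1/2$. With probability tending to one, $Y_N=\y_N\circ\sigma$ on $[0,\rho_i\wedge T]$, where $\sigma$ is nondecreasing and at most $T+1$. So $Y_N$ has at most $n_T$ jumps on this interval, where $n_T$ is the number of jumps of $\y_N$ up to time $T+1$. The times $\rho_1,\dots,\rho_i$ are strictly increasing. Each of $\rho_2,\dots,\rho_i$ is a jump time of $Y_N$ or exceeds its predecessor by one. Thus $\rho_i\le T$ forces $i-1\le n_T+T$, and
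\[
\limsup_N\QQ^N_{x_N}\big[Y_N[0,T]\not\subset K_N^*\big]\le\bQ_j[n_T\ge i-1-T].
\]
The right-hand side tends to zero as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:KL}]
Assume $\fR_{\rm KL}$. Fix a buffer, indices $j,k\in S$, and points $x_N\in\cE_N^j$. Let $C_N\subset\cF_N^k$ be the closure of $\widehat\cO_N^k$. Choose open sets with $C_N\subset V_N'\Subset V_N\Subset\cO_N^k$ and $U_1^N\one_{V_N\setminus C_N}(x_N)\le1/N$. Choose a continuous function $G_N$ with $\one_{V_N'}\le G_N\le\one_{V_N}$. Then $\fR_{\rm KL}$ applies to $G_N$ and $g=\one_{\{k\}}$, for the buffer in which $V_N'$ replaces $\cF_N^k$. Therefore
\[
\liminf_NU_1^N\one_{\cF_N^k}(x_N)\ge\lim_NU_1^NG_N(x_N)=U_1\one_{\{k\}}(j).
\]
This gives $\fR_0$. The right-hand sides sum to one over $k$, so it also gives $\fD_{\rm KL}$.

To obtain $\mathfrak{K1}$, choose a finite $K$ with $e^TU_1\one_{S\setminus K}(j)<\gamma$ and put $\mathcal K_N:=\cE_N(K)$. Then apply $\fR$ to $\one_{\Omega_N\setminus\mathcal K_N}\lift\one_{S\setminus K}$.

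Condition $\fD_{\rm KL}$ implies $\fD$ on $\bigcup_j\cO_N^j$. By Theorem \ref{t:all}, $\fR_{\rm KL}$ and $\fJ$ therefore imply $\fC$. Conversely, $\fC$ and $\fD_{\rm KL}$ imply $\fJ$ and $\fR$. For $G_N$ as in $\fR_{\rm KL}$, the difference $G_N-g\circ\Phi_N$ is uniformly bounded and vanishes on the buffer. By $\fD_{\rm KL}$, we get $U_\lambda^N(G_N-g\circ\Phi_N)\lift0$, and $\fR_{\rm KL}$ follows from $\fR$.
\end{proof}

\subsection{Proof of Theorem \ref{t:intr}}

If $\fR$ holds, then $u:=U_\lambda$ satisfies (1) and (2). If $U_\lambda g=0$ for a bounded $g$, the resolvent identity gives $U_\mu g=0$ for all $\mu$. Then $g=\lim_{\mu\to\infty}\mu U_\mu g=0$, which is (3).

Conversely, assume (1)--(3). The first paragraph of the proof of Lemma \ref{l:R} uses only (1) and (2). It shows that $G_N\lift g$ implies $U_\lambda^NG_N\lift ug$. Using \eqref{eq:neumann} repeatedly, we obtain for each $\mu>0$ a matrix $u_\mu$ with absolutely summable rows such that $G_N\lift g$ implies $U_\mu^NG_N\lift u_\mu g$. Since the wells are eventually nonempty, the limit in $\lift$ is unique. Hence the matrices $u_\mu$ inherit from $U_\mu^N$ their positivity, the identity $\mu u_\mu1=1$, and the resolvent identity. In particular,
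\[
u\,(\mu u_\mu)=\frac{\mu}{\mu-\lambda}(u-u_\mu)\longrightarrow u\qquad\text{entrywise as }\mu\to\infty .
\]
Let $\Pi$ be an entrywise subsequential limit of $\mu u_\mu$. Dominated convergence gives $u\Pi=u$. Applying (3) to the columns of $\Pi-I$, we get $\Pi=I$. Thus $\mu u_\mu\to I$ entrywise.

A family of nonnegative matrices with $\mu u_\mu1=1$, the resolvent identity, and $\mu u_\mu\to I$ is the Laplace transform of an honest standard transition function. This is Reuter's form of the Hille--Yosida theorem \cite[Section 1.3]{And}. Condition $\fR$ holds for that transition function, and Lemma \ref{l:ray} provides Assumption \ref{a:lim}.\qed

\section{Proof of Proposition \ref{p:sharp}}

(1) Write $S=\{0,1,2,\dots\}$ and $\Omega_N:=S\cup\{*\}$. Let $X_N$ have the jump rates of $\y$, together with a jump $0\to*$ at rate $1$ and a jump $*\to0$ at rate $N$. This is a bounded perturbation of the generator, so it preserves the Feller property. If $\y$ is reversible for a measure $m$, then $X_N$ is reversible for $m+N^{-1}m(0)\delta_*$. Define a bijection $\Phi_N:\Omega_N\to S$ by
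\[
\Phi_N(j):=j\ \ (j<N),\qquad\Phi_N(*):=N,\qquad\Phi_N(j):=j+1\ \ (j\ge N).
\]

The process $X_N$ is obtained from $\y$ by inserting visits to $*$. The visits inserted up to time $T$ have total expected length at most $T/N$. Also, $\y$ visits finitely many states up to time $T$. Hence $\fP$ holds, and so does $\fR$.

Let $q$ be the holding rate of $\y$ at $0$. Starting from $0$, the first jump of $Y_N$ occurs before time $1$ and leads to $N$ with probability $(1-e^{-(1+q)})/(1+q)$. This is positive and independent of $N$. So $\fJ$ fails, and $\fC$ fails by Theorem \ref{t:all}.

\smallskip
(2) Let $S$ consist of distinct points $o$, $a_{n,k}$ and $b_k$, for $n,k\ge1$. Put $|o|:=0$, $|a_{n,k}|:=1/(2k)$ and $|b_k|:=1/2$, and let $d(v,w):=|v|+|w|$ for $v\ne w$. This is a complete metric, for which every point except $o$ is isolated. Let $\y$ jump from $b_k$ to $o$ at rate $k$, all other states being absorbing. Assumption \ref{a:lim} holds. Take $\Omega_N=\cE_N=S$ and $\Phi_N=\mathrm{id}$. Let $X_N$ have the jumps of $\y$ and, for every $k$, an additional jump $a_{N,k}\to b_k$ at rate $k$.

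If $x_N\to y\ne o$, then $X_N$ has law $\bQ_y$ for large $N$. If $x_N\to o$, then either $x_N$ is absorbing, or $x_N=a_{N,k}$ with $k$ large and $X_N$ reaches $o$ in mean time $2/k$. Thus $\fR$ and $\fP$ hold.

Suppose that $\fD$ holds on $(\cA_N)$. Starting from $b_k$, we see that $b_k\in\cA_N$ for all large $N$. Choose $N_1<N_2<\cdots$ with $b_k\in\cA_{N_k}$, and start $X_{N_k}$ from $a_{N_k,k}\to o$. With probability tending to one, $Y_{N_k}$ visits $b_k$ before time $1$. Since $d(b_k,o)=1/2$ and $\bQ_o$ is carried by the constant path, $\fC$ fails.\qed

\section{Metastability of the Inclusion Process}

We prove Theorem \ref{t:inc} by checking $\fR_0$ and $\mathfrak{K2}$ and applying Theorem \ref{t:all}. For each $N$, the jump rates of $\eta(\cdot)$ are bounded. Let $\mathfrak L$ and $p_t$ be the generator and transition function of $\y$, and put $q:=\sup_x\sum_yc_{xy}\alpha_y$. For bounded $f$, write $\langle\eta,f\rangle:=N^{-1}\sum_x\eta_xf(x)$. The terms containing $\eta_x\eta_y$ cancel by the symmetry of $c$, so that
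\begin{equation}\label{eq:dual}
\mathscr L_N\langle\cdot,f\rangle=\langle\cdot,\mathfrak Lf\rangle .
\end{equation}
This is the one-particle case of the known self-duality of the model; see \cite{GKR07,GRV13}. Fix $x\in\mathscr V$, and let $\mathbb P$ and $\E$ refer to the process started from $\xi_N^x$. By \eqref{eq:dual}, $\E[\eta_y(t)]=Np_t(x,y)$.

\subsection{Resolvent condition}

Fix $t>0$ and $y\in\mathscr V$, and let $N$ be so large that $x,y\in B_N$. To leave $B_N$, the walk needs at least $n=(2+o(1))\log N/\log\log N$ jumps. Its number of jumps up to time $t$ is dominated by a Poisson variable of mean $qt$. Hence
\begin{equation}\label{eq:out}
\mathbb P[\operatorname{supp}\eta(t)\not\subset B_N]\le N\,\bQ_x[\y(t)\notin B_N]\le N\Big(\frac{eqt}{n}\Big)^n=N^{-1+o(1)} .
\end{equation}

Let $w(a,n):=\Gamma(a+n)/(\Gamma(a)\,n!)$. The process is reversible for $\mu_N(\eta):=\prod_zw(\epsilon_N\alpha_z,\eta_z)$, and therefore
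\begin{equation}\label{eq:rev}
\mathbb P[\eta(t)=\eta]\le\mu_N(\eta)/\mu_N(\xi_N^x).
\end{equation}
Put $A:=\sum_{z\in B_N}\alpha_z$. The generating function $\sum_nw(a,n)s^n=(1-s)^{-a}$ gives
\[
\sum_{\eta:\,\operatorname{supp}\eta\subset B_N}\frac{\eta_y}{N}\mu_N(\eta)=\frac{\alpha_y}{A}\,w(\epsilon_NA,N).
\]
Also, $w(a,N)=\frac aN\prod_{i<N}(1+a/i)$ lies between $\frac aN$ and $\frac aNe^{a(1+\log N)}$. Remove the term $\eta=\xi_N^y$ from the sum and use \eqref{eq:rev}. This yields
\[
\E\Big[\frac{\eta_y(t)}N;\ \operatorname{supp}\eta(t)\subset B_N,\ \eta(t)\ne\xi_N^y\Big]\le\frac{\alpha_y}{\alpha_x}\Big(e^{\epsilon_NA(1+\log N)}-1\Big),
\]
which tends to zero by hypothesis. Together with \eqref{eq:out}, this gives
\[
p_t(x,y)=\E[\eta_y(t)/N]\le\mathbb P[\eta(t)=\xi_N^y]+o(1).
\]
Multiplying by $e^{-t}$, integrating, and applying Fatou's lemma proves $\fR_0$. Condition $\fD$ on $\cE_N$ follows from Lemma \ref{l:R}.

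\subsection{Compactness condition}

For $R\ge1$, let $f(z):=\min\{\operatorname{dist}(x,z)/R,1\}$. Then $\mathfrak Lf\le q/R$. By \eqref{eq:dual}, $\langle\eta(t),f\rangle-qt/R$ is a supermartingale starting at zero. Let $\tau$ be the hitting time of $\{\xi_N^z:\operatorname{dist}(x,z)\ge R\}$. Optional stopping gives $\mathbb P[\tau\le T+1]\le q(T+1)/R$. By $\fD$ and \eqref{eq:clock}, $S_N(T)\le T+1$ with probability tending to one. So $\mathfrak{K2}$ holds, with $K$ a sufficiently large ball around $x$. This completes the proof of Theorem \ref{t:inc}.\qed

\appendix

\section{Monotone Time Changes}

Let $d_{\mathbb D}$ be a metric for the Skorokhod topology. We use the following criterion \cite[Proposition 3.5.3]{EK86}. We have $w_n\to w$ in $\mathbb D$ if and only if there are increasing homeomorphisms $\psi_n$ of $[0,\infty)$ such that $\psi_n\to\mathrm{id}$ and $d(w_n,w\circ\psi_n)\to0$ locally uniformly. It is enough to find such maps for each bounded interval separately.

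\begin{lem}\label{l:det}
For every compact $\mathcal C\subset\mathbb D$ and $\varepsilon>0$, there is an integer $n$ with the following property. Let $w\in\mathcal C$ and $v\in\mathbb D$, and let $\sigma:[0,n]\to[0,\infty)$ be nondecreasing and right-continuous. If $|\sigma(s)-s|\le1/n$ and $d(v(s),w(\sigma(s)))\le1/n$ for all $s\le n$, then $d_{\mathbb D}(v,w)<\varepsilon$.
\end{lem}

\begin{proof}
Otherwise there is a counterexample $(w_n,v_n,\sigma_n)$ for each $n$. Along a subsequence, $w_n\to w$. Replacing $\sigma_n$ by $\psi_n\circ\sigma_n$, we have $\sigma_n\to\mathrm{id}$ and $d(v_n,w\circ\sigma_n)\to0$ locally uniformly. It suffices to show that $v_n\to w$.

Fix $T,\gamma>0$. Choose $0=t_0<\dots<t_l$, with $t_l>T$, such that $w$ oscillates by at most $\gamma$ on each $[t_i,t_{i+1})$. Let $s_i^n:=\inf\{s:\sigma_n(s)\ge t_i\}$. Then $s_0^n=0$ and $s_i^n\to t_i$. By monotonicity and right-continuity, $\sigma_n$ maps $[s_i^n,s_{i+1}^n)$ into $[t_i,t_{i+1})$. For large $n$, so does the piecewise linear homeomorphism $\varphi_n$ with $\varphi_n(s_i^n)=t_i$ and slope one after $s_l^n$. Hence $\varphi_n\to\mathrm{id}$ uniformly, and
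\[
\limsup_n\sup_{s\le T}d\big(v_n(s),w(\varphi_n(s))\big)\le\gamma .
\]
A diagonal choice as $\gamma\to0$ gives $v_n\to w$.
\end{proof}

\section{C\`adl\`ag Versions of Standard Chains}\label{appB}

The following construction is a simple form of Ray's compactification \cite{Ray}.

\begin{lem}\label{l:ray}
Every honest standard transition function $p_t$ on a countable set $S$ has a realization that satisfies Assumption \ref{a:lim}, with $S^\star$ compact.
\end{lem}

\begin{proof}
Let $u_\mu$ be the Laplace transform of $p_t$. The map $j\mapsto u_1(j,\cdot)\in[0,1]^S$ is injective. Indeed, if two rows of $u_1$ coincide, then the same rows of $u_\mu=u_1+(1-\mu)u_1u_\mu$ coincide for every $\mu$, whereas $\mu u_\mu\to I$. Identify $S$ with its image, and let $S^\star$ be its closure.

Let $\y^0$ be a Markov chain with transition function $p_t$, started at $j$. For each $k$, the process $e^{-t}u_1(\y^0(t),k)$ is a bounded supermartingale. Almost surely, it therefore has right and left limits along the rationals at all times \cite[Proposition 2.2.9]{EK86}. The right limits, taken for all $k$ together, define a c\`adl\`ag process $\y$ in $S^\star$. As $s\downarrow t$,
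\[
\mathbb P[\y^0(s)=\y^0(t)]=\sum_kp_t(j,k)\,p_{s-t}(k,k)\to1,
\]
so $\y$ is a modification of $\y^0$. The continuity requirements of Assumption \ref{a:lim} hold because $S$ is discrete.
\end{proof}

\end{document}
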